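# A short proof that min-max optimization requires exponentially many queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernasconi, Castiglioni, Celli and Hollender proved that finding an approximate stationary point of a smooth min-max problem on $[0,1]^d\times[0,1]^d$ takes $2^{d^{\Omega(1)}}$ queries at inverse-polynomial accuracy. We give a short proof by a direct reduction from Brouwer's fixed point problem. The objective is one explicit formula, and its analysis uses four instances of the stationarity condition. The proof also improves the bound to $2^{\Omega(\sqrt d)}$.

## 1. The result

Let $f$ be a smooth function on a product $X\times Y$ of cubes. A point $(x,y)$ is **$\varepsilon$-stationary** for $\min_x\max_y f$ if
$$
\langle \nabla_x f(x,y),\,x-x'\rangle\le\varepsilon
\quad\text{and}\quad
\langle \nabla_y f(x,y),\,y'-y\rangle\le\varepsilon
\qquad\text{for all }x'\in X,\ y'\in Y. \tag{1}
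$$
We call $x'$ and $y'$ *deviations*. Smooth means $C^\infty$, and unmarked norms are Euclidean (spectral for matrices).

**Theorem.** *There is an absolute constant $C$ such that the following holds for all large $d$ and all $0<\varepsilon\le d^{-C}$. Suppose an algorithm has oracle access to $f$ and $\nabla f$, and finds an $\varepsilon$-stationary point of every smooth $f:[0,1]^d\times[0,1]^d\to[-1,1]$ for which $f$ and $\nabla f$ are $1$-Lipschitz. Then it makes $2^{\Omega(\sqrt d)}$ queries in the worst case. The same holds for randomized algorithms that succeed with probability at least $2/3$.*

One may also require (1) only for deviations in a single coordinate, as in [BCCH26a, Problem 1]. Summing over coordinates shows that such a point is $d\varepsilon$-stationary. So the theorem covers that definition too, with $C+1$ in place of $C$.

### Previous work

Daskalakis, Skoulakis and Zampetakis [DSZ21] proved an exponential lower bound when the constraints couple $x$ and $y$. For product constraints, Bernasconi and Castiglioni [BC26] proved PPAD-hardness. Bernasconi, Castiglioni, Celli and Hollender [BCCH26a] then proved the query lower bound $2^{d^{\Omega(1)}}$. Their parameters give $2^{\Omega(d^{1/36})}$, or $2^{\widetilde\Omega(d^{1/24})}$ with optimal sorting networks.

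To my knowledge, theirs is the only previous proof of the query bound. It reduces Brouwer's problem to a Sperner problem, then to an oracle version of Pure-Circuit, and then to a smooth Brouwer problem. Finally it places polynomially many copies of the last problem at each node of the circuit. The copies have different regularizers, so that some of them cancel the feedback from other gates, and several lemmas are needed to bound that feedback.

The later PPAD-hardness proofs for quadratic objectives [BCCH26b, APSY26] keep both the circuit and the copies. With one variable per player, [KPSZ26] proves CLS-hardness and a query lower bound polynomial in $1/\varepsilon$.

### What is new

The new ingredient is a *periodic* gadget (Lemma 1). It is bounded everywhere, yet at stationary points its derivative in a parameter $t$ has a prescribed sign, unless the gadget reveals an approximate fixed point. Running it at high frequency makes this derivative dominate all feedback. This removes the Sperner problem, the circuit, the array of regularized copies, and their feedback analysis.

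Two ideas come from [BC26, BCCH26a]. One is to combine the pairing $\langle F(x)-x,\,y-x\rangle$ with multiples of $\|y-x\|^2$ of both signs. The other is to let a gadget either work or solve a hard problem. The routine smoothing in Lemma 3 is a variant of the averaging technique of [DGP09, CDT09].

The only result used without proof is the classical lower bound for Brouwer's problem, which is also the starting point of [BCCH26a]. Throughout, $Q=[0,1]^m$.

**Fact** ([HPV89]; [Bab16] for randomized algorithms). *There are constants $\lambda\ge1$ and $\rho\in(0,\tfrac12)$ with the following property. Given value queries to a map $\Phi:Q\to Q$ that is $\lambda$-Lipschitz in $\ell_\infty$, finding $u\in Q$ with $\|\Phi(u)-u\|_\infty\le2\rho$ with probability at least $2/3$ takes $2^{\Omega(m)}$ queries in the worst case.*

## 2. The gadget

Let $F:Q\to Q$ be smooth and put $G(x)=F(x)-x\in[-1,1]^m$. Let $J$ be the Jacobian of $G$, and suppose $\|J\|\le L$ on $Q$, where $L\ge1$. For $0<\rho\le1$, set
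$$
\eta=\frac{\rho}{4L},\qquad
\gamma=\Big(\frac{\eta\rho^2}{80}\Big)^2,\qquad
\delta=\frac{\rho\gamma^2}{160\,m}.
$$
For $x,y\in Q$ and real $t,g$, write
$$
c=\cos t,\qquad s=\sin t,\qquad w=y-x,\qquad H=\langle G(x),w\rangle,\qquad E=\|w\|^2 .
$$
Note that $|H|\le m$ and $0\le E\le m$. Define
$$
\boxed{\,U(t,g,x,y)=\eta c^4\,H+g\,c^3s\,E-\gamma g\,cs.\,}
$$

*Motivation (not used in the proof).* Fix $x$ and ignore the constraints. As a function of $w$, the sum of the first two terms has critical value $-\frac{\eta^2\|G(x)\|^2}{4g}\cos^4t\,\cot t$. The function $-\cos^4 t\,\cot t$ is periodic, yet increasing between its poles. At the poles the cube keeps $w$ bounded, while $G(x)\neq0$ keeps $w$ away from zero. The third term supplies a small slope near $\cos t=0$, where the first two terms vanish.

**Lemma 1.** *Let $t\in\mathbb R$ and $\rho\le|g|\le1$. If $(x,y)$ is $\delta$-stationary for $U(t,g,\cdot,\cdot)$ on $Q\times Q$, and $\|G(x)\|_\infty\ge\rho$, then*
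$$
\frac{\partial_tU(t,g,x,y)}{g}\ \ge\ \frac\gamma4 .
$$

**Proof.** Let $D=\partial_tU/g$. Differentiating gives
$$
D=-\frac{4\eta}{g}\,c^3s\,H+c^2(c^2-3s^2)\,E+\gamma(1-2c^2). \tag{2}
$$
We have $4\eta\le|g|$ and $2\gamma\le 1$, so (2) gives $D\ge\gamma-5m|c|$. This proves the lemma when $|c|\le\gamma/(10m)$. From now on assume $|c|>\gamma/(10m)$.

*Step 1: eliminate $H$.* Put $a=\eta c^4$ and $b=gc^3s$. Then
$$
\nabla_yU=aG(x)+2bw,\qquad \nabla_xU=-\nabla_yU+aJ(x)^{\top}w .
$$
Let $R=\langle\nabla_yU,w\rangle=aH+2bE$. The deviation $y'=x$ gives $-R\le\delta$. The deviation $x'=y$ gives $R-a\langle w,J(x)w\rangle\le\delta$. Hence
$$
|R|\le\delta+aLE=\delta+\tfrac14\rho c^4E. \tag{3}
$$
Substituting $H=(R-2bE)/a$ in (2) gives
$$
D=c^2(1+4s^2)\,E-\frac{4sR}{gc}+\gamma(1-2c^2).
$$
By (3), the assumption on $|c|$, and $|sc|\le\frac12$,
$$
\Big|\frac{4sR}{gc}\Big|\le\frac{4\delta}{\rho|c|}+|sc|\,c^2E\le\frac\gamma4+\frac{c^2E}2 .
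$$
Therefore
$$
D\ge\frac{3\gamma}4+c^2\Big(\frac E2-2\gamma\Big). \tag{4}
$$
If $c^2\le\frac14$, this gives $D\ge\gamma/4$.

*Step 2: if $c^2>\frac14$, then $E\ge4\gamma$.* Choose $i$ with $|G_i(x)|\ge\rho$. The deviation that replaces $y_i$ by $F_i(x)$ gives
$$
\big(aG_i(x)+2bw_i\big)\big(G_i(x)-w_i\big)\le\delta .
$$
Each of $a$, $2|b|$, $|G_i(x)|$ and $|G_i(x)-w_i|=|F_i(x)-y_i|$ is at most $1$. So $aG_i(x)^2\le\delta+2|w_i|$. On the other hand, $aG_i(x)^2\ge\eta\rho^2/16=5\sqrt\gamma$ and $\delta\le\sqrt\gamma$. Thus $|w_i|\ge2\sqrt\gamma$, so $E\ge4\gamma$, and (4) gives $D\ge3\gamma/4$. ∎

## 3. The reduction

We use one gadget for each coordinate of $G$. The minimizer controls $x^1,\dots,x^m\in Q$, and the maximizer controls $y^1,\dots,y^m,z\in Q$. With $N=8m^2L/(\rho^2\gamma)$, the objective is
$$
\boxed{\,f=\sum_{j=1}^m U\big(Nz_j,\ G_j(z),\ x^j,\ y^j\big).\,} \tag{5}
$$

**Proposition 2.** *At every $\delta$-stationary point of $f$, some $u\in\{z,x^1,\dots,x^m\}$ satisfies $\|F(u)-u\|_\infty<\rho$.*

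**Proof.** Suppose not. Choose $j$ such that $g=G_j(z)$ has $|g|\ge\rho$. The variables $x^j,y^j$ occur only in the $j$th summand, so $(x^j,y^j)$ is $\delta$-stationary for $U(Nz_j,g,\cdot,\cdot)$. Also $\|G(x^j)\|_\infty\ge\rho$, so Lemma 1 applies to this summand.

Let $(\cdot)_k$ denote evaluation at the arguments of the $k$th summand. By the chain rule,
$$
\partial_{z_j}f=N\,(\partial_tU)_j+\sum_{k=1}^m(\partial_gU)_k\ \partial_jG_k(z).
$$
Everywhere we have $|\partial_gU|=|cs\,(c^2E-\gamma)|\le m$ and $|\partial_jG_k|\le L$. Hence, by Lemma 1,
$$
g\,\partial_{z_j}f\ \ge\ \frac{Ng^2\gamma}4-m^2L\ \ge\ m^2L\ >\ \delta .
$$
But the deviation that replaces $z_j$ by $F_j(z)=z_j+g$ gives $g\,\partial_{z_j}f\le\delta$. This is a contradiction. ∎

## 4. Smoothing

The maps in the Fact are only Lipschitz. We smooth them by averaging over shifted grids.

**Lemma 3.** *Let $\lambda\ge1$ and $0<\rho\le1$, and put $K=\lceil2m/\rho\rceil$ and $h=\rho/(2\lambda K)$. For every $\Phi:Q\to Q$ that is $\lambda$-Lipschitz in $\ell_\infty$, there is a smooth $F:Q\to Q$ such that:*

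1. *for each $x\in Q$, $K$ queries to $\Phi$ determine $F$ on a neighbourhood of $x$ in $Q$;*
2. *all first and second partial derivatives of $F$ are $O(h^{-2})$, with an absolute implied constant;*
3. *$\|F(x)-\Phi(x)\|_\infty\le\rho$ for all $x\in Q$.*

**Proof.** Fix a smooth $\psi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,\frac18]$ and to $1$ on $[\frac14,\infty)$. For $k=1,\dots,K$, let $\Lambda_k=h(k+K\mathbb Z)$. Let $r_k(x)\in Q$ be obtained by rounding each coordinate of $x$ down to $\Lambda_k\cup\{0\}$. Define
$$
\omega_k(x)=\prod_{i=1}^m\psi\Big(\frac{\operatorname{dist}(x_i,\Lambda_k)}h\Big),
\qquad
F(x)=\frac1K\sum_{k=1}^K\omega_k(x)\,\Phi(r_k(x)).
$$
Since $0\le\omega_k\le1$, we have $F(x)\in Q$. Each factor of $\omega_k$ is constant near the corners of the distance function. So $\omega_k$ is smooth, and its first and second partial derivatives are $O(h^{-2})$.

Fix $x\in Q$. If some coordinate of $x$ lies in $\Lambda_k$, then $\omega_k$ vanishes near $x$. Otherwise $r_k$ is constant near $x$. Hence, for all $x'\in Q$ near $x$,
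$$
F(x')=\frac1K\sum_{k=1}^K\omega_k(x')\,\Phi(r_k(x)).
$$
This proves smoothness and items 1 and 2.

Each coordinate $x_i$ is within $h/4$ of at most one of the grids $\Lambda_k$. So $\omega_k(x)=1$ for all but at most $m$ values of $k$. Since also $\|r_k(x)-x\|_\infty\le Kh$, we get
$$
\|F(x)-\Phi(x)\|_\infty\le \frac mK+\lambda Kh\le\rho,
$$
which is item 3. ∎

## 5. Proof of the theorem

Take $\lambda$ and $\rho$ from the Fact, and let $m=\lfloor\sqrt d\rfloor-1$. Given $\Phi$, let $F$ be the map of Lemma 3. By item 2 we can choose $L=m^{O(1)}$ independently of $\Phi$. Then $N$ and $1/\delta$ are $m^{O(1)}$ as well. Form $f$ by (5). Each player has at most $m^2+m\le d$ variables, and we add unused variables so that each has exactly $d$.

*Normalization.* The function $f$ is a sum of $O(m^2)$ products with coefficients in $[-1,1]$. Each product has a bounded number of factors, taken from
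$$
\cos Nz_j,\qquad \sin Nz_j,\qquad y^j_i-x^j_i,\qquad G_i(x^j),\qquad G_j(z).
$$
These factors and their first and second partial derivatives are bounded by $m^{O(1)}$. So there is $B=m^{O(1)}$, independent of $\Phi$, such that $f/B$ takes values in $[-1,1]$, is $1$-Lipschitz, and has a $1$-Lipschitz gradient. Choose $C$ so that $d^{-C}\le\delta/B$ for all large $d$. For $\varepsilon\le d^{-C}$, every $\varepsilon$-stationary point of $f/B$ is $\delta$-stationary for $f$.

*Simulation.* Run the given algorithm on $f/B$, and let $T$ be its worst-case number of queries. Answering a query requires only $F$ and its Jacobian at the $m+1$ points $z,x^1,\dots,x^m$. By item 1 of Lemma 3, this costs at most $(m+1)K$ queries to $\Phi$.

Suppose the algorithm succeeds. By Proposition 2 and item 3 of Lemma 3, one of the points $u\in\{z,x^1,\dots,x^m\}$ in its output satisfies $\|\Phi(u)-u\|_\infty\le2\rho$. Another $m+1$ queries identify such a point. The Fact therefore gives
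$$
(m+1)(KT+1)\ge2^{\Omega(m)}.
$$
Since $K=O(m)$, we conclude that $T\ge2^{\Omega(m)}=2^{\Omega(\sqrt d)}$. ∎

**Remark (higher-order oracles).** The same $(m+1)K$ queries determine $f$ on a neighbourhood of the query point. So the theorem holds unchanged for an oracle that returns the derivatives of $f$ of all orders. This includes the extension to oracles of any fixed order in [BCCH26a].
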